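\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{algTS}{Algorithm TS}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hZ}{\hat Z}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\rt}{\varnothing}

\title{The cost of sampling from approximate counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a universal constant, the number of calls to an approximate counting oracle that are needed to sample a leaf of a weighted tree. If the tree has depth $n$, the weights of its subtrees are known to within a factor $1+\delta$, and an error $\eps\le 1/4$ in total variation is allowed, this number is of order
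\[
n+\frac{n^2\delta^4}{(1+\delta)(\delta+\eps)^2}\;.
\]
In particular, no algorithm avoids the quadratic cost of the Sinclair--Jerrum reduction, even on binary trees, and a particle filter guided by a constant-factor value function needs a linear number of particles. This closes a gap left open by Golowich et al., whose lower bound was $\log n/\log\log n$ particles. On the other hand, exact sampling has linear cost for $\delta$ as large as $n^{-1/2}$, and sampling to fixed accuracy has linear cost for $\delta$ as large as $n^{-1/4}$. The algorithm attaining these two sharp thresholds is built on the ``tickets'' that Hairer and Weare introduced to stabilise diffusion Monte Carlo.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Consider the tree whose vertices are the words of length at most $n$ in the alphabet $\{0,\dots,b-1\}$, where $b\ge2$. Its leaves $y$ carry weights $w(y)\ge0$, not all zero, and we write $Z(x)$ for the total weight of the leaves below a vertex $x$. We would like to draw a leaf from the distribution $\pi=w/Z(\rt)$, where $\rt$ is the root. If $Z$ is known, this is done in $n$ steps by descending from the root and choosing each child with probability proportional to $Z$. Usually however, one only has an estimate $\hZ$ such that
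\begin{equation}\label{e:promise}
Z(x)\le \hZ(x)\le\kappa Z(x)\quad\text{for every vertex $x$,}\qquad \hZ(y)=w(y)\quad\text{for every leaf $y$,}
\end{equation}
for some known $\kappa=1+\delta\ge1$. We call such a pair $(w,\hZ)$ \emph{admissible}. (An estimate that may err by a factor $R$ in either direction becomes admissible with $\kappa=R^2$ after multiplication by $R$ at the internal vertices.)

An algorithm is told $\hZ(\rt)$ and may \emph{query} any internal vertices it likes, adaptively and in any order. A query reveals the values of $\hZ$ at the children of that vertex. The \emph{cost} of the algorithm is its expected number of queries on the worst admissible pair; randomness and exact arithmetic are free. We denote by $Q_b(n,\kappa,\eps)$ the infimum of the costs of those algorithms whose output is within total variation distance $\eps$ of $\pi$ for every admissible pair, and we set $Q=\sup_bQ_b$. The case $\eps=0$ is that of exact sampling.

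This is the black-box form of the reduction from sampling to approximate counting. Jerrum, Valiant and Vazirani \cite{JVV} showed that a descent guided by $\hZ$, followed by a rejection step, gives exact samples at linear cost when $\delta=O(1/n)$. Sinclair and Jerrum \cite{SJ} replaced the descent by a reversible random walk on the tree, which has cost polynomial in $n$ and $\kappa$ and remains a standard tool (see \cite{LY} for a recent application). Being diffusive, it takes at least of order $n^2$ steps. Hayes and Sinclair \cite{HS} found a non-reversible version that is faster when $\delta=o(1)$. To our knowledge, linear bounds for walks of this kind are only available for $\delta=O(1/n)$, see also \cite{JVT}.

The same problem has reappeared as a model for the guidance of language models by imperfect value functions \cite{VGB,ZL,RRR}. For fixed $\kappa$ and $\eps$, Golowich et al.\ \cite{RRR} show that a particle filter with $O(n\log n)$ particles succeeds. They also show that every filter that does not look ahead needs at least of order $\log n/\log\log n$ particles, and they leave the gap between these bounds as an open problem. Stronger lower bounds are known for particular algorithms, such as the filter with multinomial resampling \cite{RRR,ZWCL}, and under a one-step error assumption that allows $\kappa$ to be exponentially large \cite{ZL}. We are not aware of any earlier superlinear lower bound on $Q$ for fixed $\kappa$.

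The purpose of this article is to show that
\begin{equation}\label{e:main}
Q(n,1+\delta,\eps)\;\asymp\;\Phi(n,\delta,\eps):=n+\frac{n^2\delta^2}{1+\delta}\Bigl(\frac{\delta}{\delta+\eps}\Bigr)^2\;,
\end{equation}
uniformly over $n\ge12$, $\delta\ge0$ and $0\le\eps\le1/4$, with the convention $\Phi(n,0,0)=n$. The upper bound is Theorem~\ref{theo:upper} and the lower bound is Theorem~\ref{theo:lower}. As long as $\kappa$ stays bounded, \eqref{e:main} also holds for $Q_2$.

Let us spell out some consequences. For fixed $\kappa>1$ the cost is of order $n^2$, however much an algorithm backtracks or looks ahead, and exact samples cost no more than approximate ones. The number of particles in the problem of \cite{RRR} is therefore of order $n$, see Corollary~\ref{cor:particles}. For large $\kappa$ the cost is of order $\kappa n^2$. Finally, exact sampling has linear cost if and only if $\delta=O(n^{-1/2})$, while sampling to a fixed accuracy has linear cost if and only if $\delta=O(n^{-1/4})$. The last threshold lies well beyond the value $\delta\approx n^{-1/2}$ at which the plain descent breaks down \cite{VGB}.

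The idea that makes these thresholds attainable comes from the work of Hairer and Weare \cite{DMC,Fan} on branching particle systems whose weights fluctuate like the exponential of a Brownian motion. If an independent decision about killing is taken at every step, such a system has no continuous-time limit. Hairer and Weare instead give each particle a \emph{ticket} at birth, which settles all of these decisions at once, and they obtain a finite limit, the Brownian fan. Our problem is in their regime when $\delta\approx n^{-1/2}$. To describe the version of their algorithm that we use, set
\begin{equation}\label{e:defq}
\hZ^+(x)=\sum_a\hZ(xa)\;,\qquad q(xa\,|\,x)=\frac{\hZ(xa)}{\hZ^+(x)}\;,
\end{equation}
and write $q(x)$ for the probability that the descent from the root with these transition probabilities visits $x$. The \emph{importance weight} and the \emph{level} of a vertex with $q(x)>0$ are
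\begin{equation}\label{e:defW}
W(x)=\frac{\hZ(x)}{\hZ(\rt)\,q(x)}\;,\qquad \ell(x)=0\vee\lceil\log_2W(x)\rceil\;.
\end{equation}
A particle is a pair $(x,j)$ made of a vertex $x$ and an integer ticket $j$ with $0\le j\le\ell(x)$.

\begin{algTS}
Ticketed search, for $\kappa\le2$. Set $J=\lceil n\delta^2\rceil+10$ and $N=256J$, and perform the following steps $N$ times.
{\tt
\begin{enumerate}
\item Place the particle $(\rt,0)$ on an empty stack.
\item Let $(x,j)$ be the top particle. If $x$ is a leaf or $\ell(x)=J$, do the following. Remove the particle. With probability $2^{-\ell(x)}W(x)$ emit $x$, once if it is a leaf and $24$ times otherwise. Then go to Step 5.
\item Query $x$ and draw a child $y\sim q(\cdot\,|\,x)$. If $\ell(y)<j$, remove the particle. Otherwise, replace it by $(y,j)$.
\item If $\ell(y)>\ell(x)$, put a new particle $(y,\ell(y))$ on top of the stack.
\item If the stack is not empty, return to Step 2.
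\end{enumerate}}
\end{algTS}

Steps 3 and 4 are those of ticketed diffusion Monte Carlo for the potential $-\ell\log2$, with each ticket recorded only through the dyadic interval in which it falls. With discrete levels, this is also the branching rule of the RESTART method for rare events \cite{RESTART,DD}. What we use is that tickets increase along the stack, so that the expected future output of the stack is bounded by a multiple of $J$ \emph{in every reachable state}. We show in Section~\ref{sec:upper} that a bound of this kind allows one to turn the unbiased output of the algorithm into an exact sample, at the price of a constant factor. The conversion uses a Bernoulli factory, a device that was applied to regenerative simulation in \cite{AGT} and to particle filters in \cite{LDL}. The latter article obtains exact samples at quadratic cost under mixing assumptions.

Sections~\ref{sec:tilt} and \ref{sec:lower} contain the lower bound, which follows Le Cam's two-point method. The main difficulty is that, on a binary tree, independent multiplicative errors accumulate and violate \eqref{e:promise} at some vertices. We therefore observe an exact random flow through bounded noise, and we control the information that an adaptive algorithm extracts from the resulting dependent observations.

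\subsection{Notations}

The depth of a vertex $x$ is $|x|$, its parent is $x^-$, and $y\succeq x$ means that $x$ is a prefix of $y$. For $y\succeq x$ we set $q(y\,|\,x)=q(y)/q(x)$. Total variation distances take values in $[0,1]$. We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$, and $A\asymp B$ if moreover $B\lesssim A$. The symbols $\wedge$ and $\vee$ stand for minimum and maximum.

\section{The ticketed sampler}\label{sec:upper}

Throughout this section we discard the vertices with $Z(x)=0$, which are never visited.

\subsection{Heuristic description of the cost}

This subsection is only meant as motivation. Along a descent, $\log W$ makes steps of size $O(\delta)$. If particles are killed or duplicated independently at each step, then a line of descent undergoes up to $n\delta$ branching events. The number of descendants of a particle then has variance of order $n\delta$, so one needs about $n\delta$ particles and $n^2\delta$ queries.

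Most of these steps cancel, since $W$ stays within a factor $\kappa$ of a martingale. A particle holding a ticket only notices the net change of $\log W$ since its birth. Under $\pi$, the net change over the whole descent is typically $O(1+n\delta^2)$, which suggests that this many particles are enough.

Conversely, a factor $1+\delta$ in the weight of a subtree can be hidden by spreading it over $n$ generations. It then becomes a drift $\delta/n$ in a noise of size $\delta$, which $Q$ queries detect with an advantage of about $\sqrt Q/n$. An exact sampler has an advantage of order $\delta$, which suggests that $Q\gtrsim n^2\delta^2$.

\subsection{Formulation of the upper bound}

We will twice use the following fact. If a random variable $\rho$ takes values in $[1/\kappa,1]$, then its variance is at most $\delta^2/(4\kappa^2)$ and its mean is at least $1/\kappa$, so that
\begin{equation}\label{e:relvar}
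\E\rho^2\le(1+\delta^2/4)\,(\E\rho)^2\;.
\end{equation}

\begin{theorem}\label{theo:upper}
One has $Q(n,1+\delta,\eps)\lesssim\Phi(n,\delta,\eps)$, uniformly over $n\ge1$, $\delta\ge0$ and $\eps\in[0,1/4]$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:fine} and \ref{prop:coarse} below give exact samplers of cost $O(n+n^2\delta^2)$ for $\delta\le1$ and $O(\kappa n^2)$ in general. This settles the cases $\delta=0$ and $\eps\le\delta$.

Assume now that $0<\delta<\eps$. Set $m=n\wedge\lfloor\eps^2/\delta^2\rfloor$ and choose depths $0=n_0<\dots<n_m=n$ with gaps at most $2n/m$. Having reached a vertex $x$ of depth $n_{i-1}$, we move to a descendant $z$ of depth $n_i$ with probability proportional to $\hZ(z)$. This is a problem of the original type with leaf weights $\hZ(z)$. Its subtree sums lie between $Z$ and $\kappa Z$, so using $\kappa\hZ$ at its internal vertices makes it admissible with constant $\kappa^2\le1+3\delta\le2$. By Proposition~\ref{prop:fine}, the $m$ moves can be made exactly at total cost
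\[
O\bigl(n+n^2\delta^2/m\bigr)=O\bigl(n+n^2\delta^4/\eps^2\bigr)\;.
\]
The law of $z$ given $x$ under $\pi$ has density $\rho/\E\rho$ with respect to the law that we use, where $\rho=Z(z)/\hZ(z)$. By \eqref{e:relvar} and Jensen's inequality, its relative entropy is at most $\delta^2/4$. The chain rule and Pinsker's inequality then bound the total variation error by $\sqrt{m\delta^2/8}\le\eps$.
\end{proof}

\subsection{From unbiased estimators to exact samples}

\begin{definition}
A \emph{stream} is a randomised procedure that makes queries, emits vertices one at a time, and halts almost surely. Its \emph{intensity} $H(y)$ is the expected number of times that it emits $y$. A \emph{checkpoint} is the state of its memory, either at the start or immediately after an emission. Given an integer $T\ge1$, the stream is \emph{$(T,D)$-bounded} if, from every reachable checkpoint, the expected number of further emissions is at most $T$ and the expected number of further queries is at most $D$.
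\end{definition}

We rely on the following result of Huber \cite{Huber}, which quantifies a theorem of Nacu and Peres \cite{NP}. Given $C>1$ and $\eta\in(0,1)$, there is a procedure which takes independent Bernoulli variables of unknown mean $p\le(1-\eta)/C$, reads at most $9.5\,C/\eta$ of them on average, and returns a Bernoulli variable of mean exactly $Cp$. We only need the case $C=2$ and $\eta=1/2$.

\begin{lemma}\label{lem:exact}
From a $(T,D)$-bounded stream and the value of $T$, one can build a procedure that returns each vertex $y$ with probability exactly $H(y)/(8T)$, fails with the remaining probability, and makes at most $41D$ queries on average.
\end{lemma}

\begin{proof}
A \emph{run} from a checkpoint $s$ consists in restarting the stream from a copy of $s$, with fresh randomness, until it halts or has made $4T$ further emissions. We call the run \emph{full} if it makes $4T$ emissions. By Markov's inequality, this has probability $p(s)\le1/4$. Let $\mathcal K(s,\cdot)$ be the law of the final checkpoint on the event that the run is full, which is a measure of mass $p(s)$. Let $\mathcal L(s,y)$ be the expected number of emissions of $y$ during the run. Cutting the output of the stream into groups of $4T$ gives
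\begin{equation}\label{e:series}
H(y)=\sum_{i\ge0}(\mathcal K^i\mathcal L)(s_0,y)\;,
\end{equation}
where $s_0$ is the initial checkpoint.

We can simulate the sub-Markov kernel $\mathcal L/(4T)$ with one run: choose an index uniformly in $\{1,\dots,4T\}$, return the emission with that index, and fail if there is none. We can also simulate the sub-Markov kernel $2\mathcal K$. For this, feed Huber's procedure with the indicators that independent runs from $s$ are full. If it returns $0$, we fail. Otherwise, we make new runs from $s$ until one is full and return its final checkpoint. The first stage takes at most $38$ runs on average. The second stage is entered with probability $2p(s)$ and then takes $1/p(s)$ runs on average. By Wald's identity, the two stages together make at most $40D$ queries on average.

Now draw an integer $I\ge0$ with $\P(I=i)=2^{-i-1}$. Starting from $s_0$, apply $2\mathcal K$ successively $I$ times and then apply $\mathcal L/(4T)$, giving up at the first failure. By \eqref{e:series}, the result equals $y$ with probability $H(y)/(8T)$. Since $\E I=1$, the bound on the number of queries follows.
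\end{proof}

\subsection{Bounds on the ticketed process}

In this subsection we assume that $\kappa\le2$ and we normalise $\hZ(\rt)=1$. Since $\hZ(x)$ and $\hZ^+(x)$ both belong to $[Z(x),\kappa Z(x)]$, we have
\[
\frac{W(xa)}{W(x)}=\frac{\hZ^+(x)}{\hZ(x)}\in[1/2,2]\;,
\]
so that the level changes by at most one in each step. Setting $U=2^\ell$, we also have
\[
1\vee W\le U\le1+2W\;.
\]
We prune the tree below every vertex of level $J$. The leaves of the pruned tree are called \emph{terminal}, and those terminal vertices that are not leaves of the original tree are called \emph{cut} vertices. We set $\tilde w(z)=24\hZ(z)$ if $z$ is a cut vertex, and $\tilde w(z)=w(z)$ for the other terminal vertices.

\begin{lemma}\label{lem:cut}
The sum of $\hZ(z)$ over all cut vertices is at most $2^{-7}$. In particular, $\sum_z\tilde w(z)\le2$.
\end{lemma}

\begin{proof}
Let $(X_t)_{t\le n}$ be the descent in the original tree with kernel $q$, and set $M=Z/q$ and $\rho=Z/\hZ$. It follows from \eqref{e:defq} that
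\[
\frac{M(X_{t+1})}{M(X_t)}=\frac{\rho(X_{t+1})}{\E\bigl(\rho(X_{t+1})\,|\,X_t\bigr)}\;.
\]
Hence $M(X_t)$ is a martingale and, by \eqref{e:relvar}, $\E M(X_n)^2\le(1+\delta^2/4)^n\le2^{n\delta^2}$. Every cut vertex satisfies $2^{J-1}<W(z)\le2M(z)$, and a descent meets at most one of them. Since $M(X_t)^2$ is a submartingale, we obtain
\[
\sum_{z\text{ cut}}\hZ(z)=\sum_{z\text{ cut}}q(z)W(z)\le2^{3-J}\sum_{z\text{ cut}}q(z)M(z)^2\le2^{3-J}\,\E M(X_n)^2\le2^{-7}\;.
\]
The last claim follows from $Z(\rt)\le1$.
\end{proof}

Let $f$ be a non-negative function on the pruned tree. We denote by $h_f(x,j)$ the expected sum of $f$ over all the positions occupied by the particle $(x,j)$ and by its future descendants, counted with multiplicity and including the current position $x$. We also set
\[
G_f(x)=\sum_{y\succeq x}q(y\,|\,x)\,U(y)f(y)\;,
\]
where the sum runs over the pruned tree.

\begin{lemma}\label{lem:tickets}
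One has $h_f(\rt,0)=G_f(\rt)$. Furthermore, if $G_f\le BU$ everywhere, then every particle satisfies
\begin{equation}\label{e:linear}
h_f(x,j)\le2B\,\bigl(\ell(x)-j+1\bigr)\;.
\end{equation}
\end{lemma}

\begin{proof}
If $x$ is terminal, then $h_f(x,j)=f(x)$. Otherwise, Steps 3 and 4 give
\[
h_f(x,j)=f(x)+\sum_{y:\,y^-=x}q(y\,|\,x)\Bigl(\one_{j\le\ell(y)}\,h_f(y,j)+\one_{\ell(y)>\ell(x)}\,h_f(y,\ell(y))\Bigr)\;.
\]
Set $c_0=1$ and $c_j=2^{j-1}$ for $j\ge1$, so that $\sum_{j\le\ell(x)}c_j=U(x)=c_{\ell(x)+1}$. Multiplying the recursion by $c_j$ and summing over $j\le\ell(x)$, we see that $\bar h(x)=\sum_{j\le\ell(x)}c_jh_f(x,j)$ satisfies
\[
\bar h(x)=U(x)f(x)+\sum_{y:\,y^-=x}q(y\,|\,x)\,\bar h(y)\;.
\]
It follows that $\bar h=G_f$. At the root, this is the first claim. Since $c_{\ell(x)}\ge U(x)/2$, it also gives $h_f(x,\ell(x))\le2B$, which is \eqref{e:linear} for $j=\ell(x)$.

If $j<\ell(x)$, then the particle $(x,j)$ moves and reproduces exactly like the particle $(x,\ell(x))$ until the first time, if any, that it steps to a vertex $z$ of level $\ell(x)-1$. That step creates no offspring and leaves us with the particle $(z,j)$. The bound \eqref{e:linear} thus follows by induction on $\ell(x)-j$.
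\end{proof}

\begin{lemma}\label{lem:stack}
Algorithm TS is a $(3N,D)$-bounded stream with intensity $N\tilde w$, where $D\lesssim nJ$.
\end{lemma}

\begin{proof}
A particle at a terminal vertex $z$ makes $f(z)=\tilde w(z)/(q(z)U(z))$ emissions on average. Applying the first part of Lemma~\ref{lem:tickets} to the restriction of $f$ to a single vertex, we find that the intensity is $N\tilde w$. Extending $f$ by zero to the non-terminal vertices, we furthermore have
\[
G_f(x)=\frac1{q(x)}\sum_{z\succeq x\text{ terminal}}\tilde w(z)\le\frac{24\kappa Z(x)}{q(x)}\le48\,U(x)\;.
\]
Queries are counted by the indicator function $f'$ of the non-terminal vertices. The sum of $q(y\,|\,x)W(y)$ over the descendants $y$ of $x$ of any given depth is at most $\kappa Z(x)/q(x)\le2W(x)$. Therefore,
\[
G_{f'}(x)\le n\bigl(1+4W(x)\bigr)\le5n\,U(x)\;.
\]

Consider now any reachable non-empty stack $(x_0,j_0),\dots,(x_t,j_t)$, listed from bottom to top. For $i<t$, the particle $i$ has not moved since it gave birth to the particle $i+1$, so that $j_{i+1}=\ell(x_i)$. Just before that birth it was alive at level $\ell(x_i)-1$, so that $j_i<j_{i+1}$. Hence $t\le J$, and the sum of the factors in \eqref{e:linear} telescopes:
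\begin{equation}\label{e:telescope}
\sum_{i=0}^t\bigl(\ell(x_i)-j_i+1\bigr)=\ell(x_t)-j_0+t+1\le2J+1\;.
\end{equation}
At a checkpoint, further emissions come from the repetitions that have not yet started, from the current stack, and from the fewer than $24$ copies of a cut vertex that may still be due. By Lemma~\ref{lem:cut}, \eqref{e:linear} and \eqref{e:telescope}, their expected number is at most
\[
2N+96(2J+1)+24\le3N\;.
\]
In the same way, the expected number of further queries is at most $5nN+10n(2J+1)$.
\end{proof}

\begin{proposition}\label{prop:fine}
For $\delta\le1$, there is an exact sampler of cost $O(n+n^2\delta^2)$.
\end{proposition}

\begin{proof}
For every internal vertex $x$ we define a procedure $\mathcal A(x)$ as follows. Apply Lemma~\ref{lem:exact}, with $T=3N$, to Algorithm TS on the subtree rooted at $x$. If the result is a leaf, return it. If it is a cut vertex $z$, return the result of $\mathcal A(z)$. Otherwise, fail.

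Undoing our normalisation, Lemma~\ref{lem:stack} shows that the first stage produces the terminal vertex $z$ with probability $\tilde w(z)/(24\hZ(x))$. By induction on the height of $x$, it follows that $\mathcal A(x)$ returns each leaf $y\succeq x$ with probability $w(y)/(24\hZ(x))$. Indeed, this is immediate if $y$ is terminal. If $y$ lies below the cut vertex $z$, the probability is
\[
\frac{24\hZ(z)}{24\hZ(x)}\cdot\frac{w(y)}{24\hZ(z)}=\frac{w(y)}{24\hZ(x)}\;.
\]
By Lemma~\ref{lem:cut}, each call leads to a further call with probability at most $2^{-7}$, so $\mathcal A(\rt)$ makes $O(n+n^2\delta^2)$ queries on average. It succeeds with probability $Z(\rt)/(24\hZ(\rt))\ge1/48$, and its output then has law $\pi$. It remains to repeat it until it succeeds.
\end{proof}

\subsection{The case of coarse estimates}

When $\delta$ is not small, there are no cancellations to exploit and ordinary branching is sufficient. A coupling between a branching process of this kind and the Sinclair--Jerrum walk was observed in \cite{RRR}.

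\begin{proposition}\label{prop:coarse}
For every $\kappa\ge1$, there is an exact sampler of cost $O(\kappa n^2)$.
\end{proposition}

\begin{proof}
We define recursively what it means to \emph{explore} a vertex $x$. If $x$ is a leaf, we emit it. Otherwise, we query it, set $P=\hZ^+(x)/\hZ(x)$ and draw $u$ uniformly in $(0,1)$. We then perform $\lfloor P+u\rfloor$ successive \emph{trials}, each of which draws a child $y\sim q(\cdot\,|\,x)$ and explores it.

An exploration of $x$ visits a given $z\succeq x$ on average $\hZ(z)/\hZ(x)$ times. It therefore makes $Z(x)/\hZ(x)$ emissions on average and, by \eqref{e:promise}, at most $\kappa n$ times as many queries. A single trial at $x$ makes $Z(x)/\hZ^+(x)\le1/P$ emissions on average. Just after a leaf has been emitted, each of its $n$ ancestors has at most $P$ trials that have not yet started, where $P$ is the value attached to that ancestor. The remainder of the current exploration of the root thus makes at most $n$ emissions on average.

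Consider the stream that explores the root repeatedly, and halts after the first exploration at the end of which it has made at least $n$ emissions in total. The number of explorations is an integrable stopping time. By Wald's identity, the intensity $H$ is therefore proportional to $w$, and its total mass is at least $n$. From any checkpoint, there are at most $n$ emissions up to the $n$th one, and at most $n$ on average after that. The ratio of expected queries to expected emissions is at most $\kappa n$, both for the trials that have not yet started and, by Wald's identity, for the later explorations. The stream is thus $(2n,2\kappa n^2)$-bounded. The procedure of Lemma~\ref{lem:exact} succeeds with probability at least $1/16$, and its output then has law $\pi$.
\end{proof}

\section{A random flow with a hidden tilt}\label{sec:tilt}

In this section we construct the random field behind our lower bounds for binary trees, and we show that a slow tilt of this field is hard to detect. We call an algorithm \emph{local} if it starts by querying the root, never repeats a query, and queries any other vertex only after its parent. We write $S$ for the set of vertices that it queries. If it fails to halt on some data that are not admissible, we regard it as returning a fixed leaf.

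\subsection{Definition of the field}

Consider the binary tree of depth $d$, and fix $\sigma,\lambda\in(0,1]$. Let $\xi_\star$, $(\xi_x)$ and $(\eta_x)$ be independent random variables with a common density $g(t)$ proportional to $(1-t^2)^4$ on $(-1,1)$ and vanishing elsewhere. We define $\Lambda$ by
\begin{equation}\label{e:flow}
\Lambda_\rt=\sigma\xi_\star\;,\qquad e^{\Lambda_{x0}}+e^{\Lambda_{x1}}=e^{\Lambda_x}\;,\qquad\Lambda_{x0}-\Lambda_{x1}=\sigma\xi_x\;.
\end{equation}
For $z\succeq x$, we write $\mu(z\,|\,x)=e^{\Lambda_z-\Lambda_x}$. These are the transition probabilities of a descent in the tree. Since $e/(1+e)<3/4$, they satisfy
\begin{equation}\label{e:spread}
\mu(z\,|\,x)\le(3/4)^{|z|-|x|}\;.
\end{equation}
Let $\phi$ be a deterministic function on the tree with $\phi(\rt)=0$ and $|\phi(x)-\phi(x^-)|\le\lambda\sigma$. For $\theta\in\{-1,0,1\}$, we set
\begin{equation}\label{e:field}
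Y_x=\Lambda_x+\sigma\eta_x+\theta\phi(x)\;,
\end{equation}
and we write $\P_-$, $\P_0$ and $\P_+$ for the corresponding probabilities. An algorithm is told $Y_\rt$, and it learns $Y_{x0}$ and $Y_{x1}$ when it queries $x$.

Let $\partial S$ be the set of those children of elements of $S$ that do not belong to $S$, and let $\bar S=S\cup\partial S$. The \emph{transcript} of a local algorithm consists of its internal randomness, the set $S$, and the values $(Y_x)_{x\in\bar S}$. We denote by $p_\theta$ its density under $\P_\theta$, with respect to the law of the internal randomness, counting measure and Lebesgue measure.

\begin{proposition}\label{prop:tilt}
For any local algorithm, the total variation distance $\Delta$ between the laws of its output under $\P_+$ and $\P_-$ satisfies
\[
\Delta^2\lesssim\lambda^2\,\E_+\bigl(|S|\wedge\lambda^{-2}\bigr)\;.
\]
\end{proposition}

\begin{proof}
Let $C_1\ge25$ be the constant from Lemma~\ref{lem:midpoint} below and set $K=\lfloor1/(16C_1\lambda^2)\rfloor$. If $K=0$, the claim is trivial because $|S|\ge1$. Otherwise $\lambda\le1/20$, and we apply the lemma to the algorithm stopped after $K$ queries. For the transcripts of this stopped algorithm, set
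\[
F=|S|\wedge K\;,\qquad e_\theta=\E_\theta F\;,\qquad h^2=\int\bigl(\sqrt{p_+}-\sqrt{p_-}\bigr)^2\;.
\]
The lemma gives $h^2\le2\E_0\gamma\le2C_1\lambda^2e_0$. It also gives the first of the two pointwise bounds
\[
p_0\le\tfrac12(p_++p_-)+\gamma p_0\;,\qquad p_-\le2p_++2\bigl(\sqrt{p_+}-\sqrt{p_-}\bigr)^2\;,
\]
and the second one is elementary. Multiplying them by $F\le K$ and integrating, we obtain
\[
e_0\le\tfrac12(e_++e_-)+\tfrac1{16}e_0\;,\qquad e_-\le2e_++\tfrac14e_0\;.
\]
Hence $e_0\le e_++e_-\le3e_++e_0/4$, so that $e_0\le4e_+$ and $h^2\le8C_1\lambda^2e_+$.

The two stopped transcripts can be coupled so as to differ with probability at most $h$. If they agree and $F<K$, then the outputs of the original algorithm agree as well. Therefore $\Delta\le h+e_+/K\le h+\sqrt{e_+/K}$, and the claim follows from $1/K\le32C_1\lambda^2$.
\end{proof}

\subsection{Comparison of the likelihoods}

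We will compensate the tilt by a translation of the hidden variables. This translation has to depend on $S$, and therefore on the noise. Comparing $p_0$ with the geometric mean of $p_+$ and $p_-$ makes the terms of first order cancel pointwise, so that this dependence does no harm. We start with an elementary bound.

\begin{lemma}\label{lem:g}
For $|t|<1$ and $a,a'\in\R$, one has
\[
\sqrt{g(t+a)\,g(t+a')}\ge g(t)\Bigl(1-8\,\frac{a^2+a'^2+|a+a'|}{(1-|t|)^2}\Bigr)\;.
\]
\end{lemma}

\begin{proof}
Set $r=1-|t|$. If $|a|\vee|a'|>r/2$, the right hand side is negative. Otherwise, note that $\psi=\log g$ satisfies $|\psi'(t)|\le8/r$, and that $|\psi''|\le32/r^2$ within distance $r/2$ of $t$. Taylor's formula gives
\[
\tfrac12\bigl(\psi(t+a)+\psi(t+a')\bigr)-\psi(t)\ge-\frac{4|a+a'|}r-\frac{8(a^2+a'^2)}{r^2}\;,
\]
and we conclude by using $e^{-v}\ge1-v$.
\end{proof}

\begin{lemma}\label{lem:midpoint}
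There is a universal constant $C_1$ with the following property. For $\lambda\le1/20$ and any local algorithm, there is a function $\gamma\ge0$ of the transcript such that
\[
\sqrt{p_+p_-}\ge(1-\gamma)\,p_0\;,\qquad\E_0\gamma\le C_1\lambda^2\,\E_0|S|\;.
\]
\end{lemma}

\begin{proof}
We condition on the internal randomness and fix a possible value of $S$. The event that the algorithm queries exactly this set has the form $\{y\in E_S\}$, where $y=(Y_x)_{x\in\bar S}$ and the set $E_S$ does not depend on $\theta$. As hidden coordinates we use $u=(\Lambda_z)_{z\in\partial S}$, so that
\[
\Lambda_x(u)=\log\sum_{z\in\partial S,\,z\succeq x}e^{u_z}\;,\qquad x\in\bar S\;.
\]
List the variables $\xi_\star$, $(\xi_x)_{x\in S}$ and $(\eta_x)_{x\in\bar S}$ as $(\zeta_i)_{i\in I(S)}$. By \eqref{e:flow} and \eqref{e:field}, they are functions $\zeta_i^\theta(u,y)$. The map $(s,t)\mapsto(\log(e^s+e^t),s-t)$ is a diffeomorphism of $\R^2$ with Jacobian $-1$. Applying it once for every vertex of $S$, we find that
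\begin{equation}\label{e:density}
p_\theta(S,y)=\one_{E_S}(y)\int f_\theta(u,y)\,du\;,\qquad f_\theta(u,y)=\prod_{i\in I(S)}\sigma^{-1}g\bigl(\zeta^\theta_i(u,y)\bigr)\;.
\end{equation}
The integral is unchanged if we replace $f_\theta(u,y)$ by $\tilde f_\theta(u,y)=f_\theta(u-\theta\phi,y)$, where $\phi$ is restricted to $\partial S$.

Fix now $(u,y)$ with $f_0(u,y)>0$, write $\zeta_i=\zeta_i^0(u,y)$, and let $\mu$ be computed from $u$, so that \eqref{e:spread} holds. We have
\[
\Lambda_x(u-\theta\phi)=\Lambda_x(u)-\theta\phi(x)+R_x^\theta\;,\qquad R_x^\theta=\log\bigl\langle e^{-\theta V}\bigr\rangle_x\;,
\]
where $V=\phi(z)-\phi(x)$ and $\langle\cdot\rangle_x$ is the average over $z\in\partial S$, $z\succeq x$, with weights $\mu(z\,|\,x)$. It follows that $\zeta_i^\theta(u-\theta\phi,y)=\zeta_i+a_i^\theta$, where
\begin{equation}\label{e:shifts}
\sigma a_i^\theta=\begin{cases}
R_\rt^\theta&\text{for the variable $\xi_\star$,}\\
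R_{x0}^\theta-R_{x1}^\theta-\theta\bigl(\phi(x0)-\phi(x1)\bigr)&\text{for the variable $\xi_x$,}\\
-R_x^\theta&\text{for the variable $\eta_x$.}
\end{cases}
\end{equation}

To bound these shifts, write $j=|z|-|x|$, so that $|V|\le\lambda\sigma j\le j/20$, and set $\tau_x=\langle j^4e^{j/5}\rangle_x^{1/4}$. Jensen's inequality and the bound $\log v\le v-1$ give
\begin{align*}
|R_x^\pm|&\le\bigl\langle|V|e^{|V|}\bigr\rangle_x\le\lambda\sigma\tau_x\;,\\
0\le R_x^++R_x^-&\le\bigl\langle e^V+e^{-V}-2\bigr\rangle_x\le\bigl\langle V^2e^{|V|}\bigr\rangle_x\le\lambda^2\sigma^2\tau_x^2\;.
\end{align*}
Each $z\in\partial S$ has at most one ancestor at any given distance, and $|\partial S|=|S|+1$. Since $\frac34e^{1/5}<1$, it follows from \eqref{e:spread} that
\[
\sum_{x\in\bar S}\tau_x^4\le|\partial S|\sum_{j\ge1}j^4\bigl(\tfrac34e^{1/5}\bigr)^j\lesssim|S|\;.
\]
Set $\beta_i=(a_i^+)^2+(a_i^-)^2+|a_i^++a_i^-|$. The term of \eqref{e:shifts} that is linear in $\theta$ drops out of $a_i^++a_i^-$, and each $R_x^\theta$ appears for only two indices $i$. Since $\sigma\le1$, we conclude that
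\begin{equation}\label{e:sumbeta}
\sum_{i\in I(S)}\beta_i^2\lesssim\lambda^4|S|\;.
\end{equation}

We now apply Lemma~\ref{lem:g} to each factor in \eqref{e:density}. Using $\prod_i(0\vee(1-v_i))\ge1-\sum_iv_i$ for $v_i\ge0$, we obtain
\[
\sqrt{\tilde f_+\tilde f_-}\ge(1-\Gamma)f_0\;,\qquad\Gamma=8\sum_{i\in I(S)}\frac{\beta_i}{(1-|\zeta_i|)^2}\;.
\]
Integrating over $u$ and using the Cauchy--Schwarz inequality yields $\sqrt{p_+p_-}\ge(1-\gamma)p_0$, where $\gamma$ is the conditional expectation of $\Gamma$ under $\P_0$ given the transcript.

It remains to bound $\E_0\Gamma$, where $S$ is now random. By Young's inequality and \eqref{e:sumbeta},
\[
\Gamma\le4\sum_{i\in I(S)}\Bigl(\frac{\beta_i^2}{\lambda^2}+\frac{\lambda^2}{(1-|\zeta_i|)^4}\Bigr)\lesssim\lambda^2|S|+\lambda^2\sum_{i\in I(S)}\frac1{(1-|\zeta_i|)^4}\;.
\]
The last sum involves $\xi_\star$, $\eta_\rt$, and the triple $(\xi_x,\eta_{x0},\eta_{x1})$ for each $x\in S$. A local algorithm sees nothing that depends on this triple before it queries $x$, so the triple is independent of the event $\{x\in S\}$. Since $\int_{-1}^1(1-|t|)^{-4}g(t)\,dt<\infty$, the sum has expectation $O(\E_0|S|)$, as required.
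\end{proof}

\section{Optimality}\label{sec:lower}

We can now prove the lower bound in \eqref{e:main}.

\begin{theorem}\label{theo:lower}
There is a universal constant $c_0>0$ such that the following bounds hold, uniformly over $n\ge12$ and $\eps\in[0,1/4]$.
\begin{enumerate}
\item If $1\le\kappa\le48$, then $Q_2(n,\kappa,\eps)\gtrsim\Phi(n,\kappa-1,\eps)$.
\item If $\kappa\ge48$, then $Q_b(n,\kappa,\eps)\gtrsim\kappa n^2$ for some $b\lesssim\kappa^2n^2$.
\item If $2\le\kappa\le e^{c_0n}$, then $Q_2(n,\kappa,\eps)\gtrsim\kappa n^2/(\log\kappa)^2$.
\end{enumerate}
In particular, \eqref{e:main} holds.
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:linear} and Proposition~\ref{prop:binary} below, since $1\wedge\log\kappa\asymp\delta$ for $\kappa\le48$. The second and third claims are Propositions~\ref{prop:wide} and \ref{prop:needle}. As $\Phi\asymp\kappa n^2$ for $\kappa\ge48$, the first two claims and Theorem~\ref{theo:upper} give \eqref{e:main}.
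\end{proof}

\begin{remark}
If one insists on binary trees and lets $\kappa\to\infty$ with $\kappa\le e^{c_0n}$, our bounds differ by a factor $(\log\kappa)^2$. We do not determine the exact order of $Q_2$ in that regime.
\end{remark}

\subsection{Reduction to local algorithms}

To prevent an algorithm from jumping ahead, we use the familiar device of protecting every step by a secret bit.

\begin{lemma}\label{lem:local}
Let $1\le d\le n/2$. If there is an algorithm of cost $A$ for depth $n$, then there is a local algorithm of cost at most $2A+1$ for depth $d$, with the same values of $b$, $\kappa$ and $\eps$.
\end{lemma}

\begin{proof}
Given an admissible pair $(w,\hZ)$ of depth $d$, attach an independent uniform bit $s_x$ to each internal vertex, and define words $\iota(x)$ by $\iota(\rt)=\rt$ and $\iota(xa)=\iota(x)\,s_x\,a$. On the tree of depth $n$, set
\[
\hZ'(\iota(x))=\hZ'(\iota(x)s_x)=\hZ(x)\;,\qquad\hZ'(\iota(y)0^j)=w(y)\;,
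\]
for internal vertices $x$, leaves $y$ and $0\le j\le n-2d$, and set $\hZ'=0$ elsewhere. Together with its restriction to the leaves, $\hZ'$ forms an admissible pair. We run the given algorithm on this pair and return the letters in positions $2,4,\dots,2d$ of its output. The law of the result is within $\eps$ of $\pi$.

In the simulation, we first query the root, and we draw the bits only when they are needed. To answer a query at a word $v$, start from $x=\rt$. Query $x$ and draw $s_x$, unless this was done before. If $v\succeq\iota(x)s_xa$ for some letter $a$ such that $xa$ is internal, replace $x$ by $xa$ and repeat. When this stops, the values of $\hZ'$ at the children of $v$ are known. Every newly drawn bit stops the procedure with conditional probability at least $1/2$, so each simulated query causes at most two new queries on average.
\end{proof}

\begin{lemma}\label{lem:linear}
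For $n\ge12$ and $\eps\le1/4$, one has $Q_b(n,\kappa,\eps)\gtrsim n$.
\end{lemma}

\begin{proof}
Let $d=\lfloor n/2\rfloor$, let $w$ be the indicator function of a uniformly chosen word $y\in\{0,1\}^d$, and let $\hZ=Z$. A local algorithm learns nothing about the last letter of $y$ unless it queries $y^-$, which requires $|S|\ge d$. It thus returns $y$ with probability at most $\frac12+\frac12\P(|S|\ge d)$. Since this has to be at least $3/4$, its cost is at least $d/2$. By Lemma~\ref{lem:local}, $Q_b\ge(d-2)/4$.
\end{proof}

In view of these two lemmas, it suffices from now on to bound from below the cost of an arbitrary local algorithm for a depth $d\le n/2$ of our choice. We denote this cost by $Q'$ and note that $Q'\ge1$. We keep the standing assumptions $n\ge12$ and $\eps\le1/4$.

\subsection{The case of accurate estimates}

\begin{proposition}\label{prop:binary}
Let $\kappa>1$, $\sigma=(1\wedge\log\kappa)/100$ and $\bar\eps=\eps+6\sigma$. Then $Q_2(n,\kappa,\eps)\gtrsim n^2\sigma^4/\bar\eps^2$.
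\end{proposition}

\begin{proof}
We will hide a bias of size $\sigma$ in each of $m$ letters. For $\theta=\pm1$, let $\nu_\theta$ be the probability measure on $\{-1,1\}^m$ given by
\[
\nu_\theta(s)=(2\cosh\sigma)^{-m}\exp\Bigl(\theta\sigma\sum_is_i\Bigr)\;.
\]
If $m\sigma^2\ge9$, then
\[
\|\nu_+-\nu_-\|_\TV\ge1-\sum_s\sqrt{\nu_+(s)\nu_-(s)}=1-(\cosh\sigma)^{-m}\ge1-e^{-3}>0.95\;.
\]
Otherwise, taking expectations with respect to independent uniform signs,
\[
\|\nu_+-\nu_-\|_\TV=(\cosh\sigma)^{-m}\,\E\Bigl|\sinh\Bigl(\sigma\sum_is_i\Bigr)\Bigr|\ge e^{-9/2}\sigma\,\E\Bigl|\sum_is_i\Bigr|\gtrsim\sigma\sqrt m\;.
\]
Since $6\sigma\le\bar\eps\le0.31$, we can therefore choose an integer $m\asymp\bar\eps^2/\sigma^2$ such that
\begin{equation}\label{e:separation}
\|\nu_+-\nu_-\|_\TV\ge3\bar\eps\;.
\end{equation}
The bound that we want to prove is of order $\bar\eps^2n^2/m^2$. Set $k=\lfloor n/(2m)\rfloor$ and let $k_0$ be a large universal constant. If $k<m\vee k_0$, then $n\lesssim m^2$, and the bound follows from Lemma~\ref{lem:linear}. We may thus assume that $k\ge m\vee k_0$, and we have to show that $Q'\gtrsim\bar\eps^2k^2$ for the depth $d=mk$.

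For $0\le i<m$ and $|x|>ik$, let $s_i(x)$ be $1$ or $-1$ according to whether the $(ik+1)$st letter of $x$ is $0$ or $1$. We use the field \eqref{e:field} with $\lambda=1/k$ and
\[
\phi(x)=\sigma\sum_{i:\,ik<|x|}s_i(x)\Bigl(1\wedge\frac{|x|-ik}k\Bigr)\;.
\]
Let $r(x)$ be the number of signs that are not yet determined at $x$. For leaves $y$ and internal vertices $x$, we set
\begin{equation}\label{e:instance}
w(y)=\hZ(y)=e^{Y_y}\;,\qquad\hZ(x)=e^{Y_x+5\sigma}(\cosh\sigma)^{r(x)}\;.
\end{equation}
These formulae do not involve $\theta$, so observing $\hZ$ is the same as observing $Y$.

We claim that this pair is admissible with high probability. Let $1\le i<m$ and let $v$ be a vertex of depth $(i-1)k+1$. For a leaf drawn from $\mu(\cdot\,|\,v)$, the mean of $s_i$ is
\[
\sum_{z\succeq v,\;|z|=ik}\mu(z\,|\,v)\tanh(\sigma\xi_z/2)\;.
\]
The hyperbolic tangents are independent, centred, bounded by $\sigma/2$, and independent of the coefficients. By \eqref{e:spread}, the squares of the coefficients sum to at most $(3/4)^{k-1}$. Let $\mathcal G$ be the event that all of these means are at most $\sigma/(2m)$ in absolute value. By Hoeffding's inequality and a union bound,
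\[
\P(\mathcal G^c)\le2^{d+1}\exp\Bigl(-\frac{(4/3)^{k-1}}{2m^2}\Bigr)\le k^{-2}\;,
\]
provided that $k_0$ is large enough, since $m\le k$ and $d\le k^2$.

Assume that $\mathcal G$ holds and draw a leaf from $\mu(\cdot\,|\,x)$. The first of the $r(x)$ undetermined signs has mean at most $\sigma/2$ in absolute value. Each later one has conditional mean at most $\sigma/(2m)$ in absolute value, given the earlier ones. Their joint law therefore has a density with respect to the uniform law that takes values in
\begin{equation}\label{e:uniform}
\bigl[(1-\sigma/2)^2,e^\sigma\bigr]\subset\bigl[e^{-2\sigma},e^{2\sigma}\bigr]\;.
\end{equation}
Now one has
\[
Z(x)=e^{\Lambda_x}\sum_{y\succeq x,\;|y|=d}\mu(y\,|\,x)\exp\Bigl(\sigma\eta_y+\theta\sigma\sum_is_i(y)\Bigr)\;.
\]
Dropping $\eta_y$ changes the logarithm of this expression by at most $\sigma$. By \eqref{e:uniform}, the undetermined signs contribute $r(x)\log\cosh\sigma$, up to an error $2\sigma$. The determined signs contribute $\theta\phi(x)$, up to an error $\sigma$. Finally, $\Lambda_x+\theta\phi(x)$ differs from $Y_x$ by at most $\sigma$. For $\theta=\pm1$, we thus have
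\[
\bigl|\log Z(x)-Y_x-r(x)\log\cosh\sigma\bigr|\le5\sigma\;.
\]
Since $e^{10\sigma}\le\kappa$, the pair \eqref{e:instance} is indeed admissible on $\mathcal G$.

On $\mathcal G$, the bound \eqref{e:uniform} at the root also shows that the total weight of the leaves with sign vector $s$ is within a factor $e^{3\sigma}$ of a constant multiple of $\nu_\theta(s)$. The law of the signs under $\pi$ is thus within a factor $e^{6\sigma}$ of $\nu_\theta$, and hence within $6\sigma$ of it in total variation. Consequently, the signs of the output of our algorithm have under $\P_\theta$ a law that is within $\bar\eps+k^{-2}$ of $\nu_\theta$. By \eqref{e:separation}, the distance in Proposition~\ref{prop:tilt} satisfies $\Delta\ge\bar\eps-2k^{-2}$. On the other hand,
\[
\E_+\bigl(|S|\wedge k^2\bigr)\le Q'+k^2\,\P(\mathcal G^c)\le2Q'\;.
\]
Proposition~\ref{prop:tilt} now gives $\bar\eps\lesssim k^{-2}+k^{-1}\sqrt{Q'}\lesssim k^{-1}\sqrt{Q'}$, which is the required bound.
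\end{proof}

\subsection{The dependence on large errors}

For large $\kappa$, we place the tilt on rare vertices that carry half of the weight.

\begin{proposition}\label{prop:wide}
If $\kappa\ge48$, then $Q_b(n,\kappa,\eps)\gtrsim\kappa n^2$ for some $b\lesssim\kappa^2n^2$.
\end{proposition}

\begin{proof}
Set $d=\lfloor n/2\rfloor$ and
\[
\alpha=\frac2{d-2}\le\frac12\;,\qquad L=\Bigl\lfloor\frac\kappa{12}\Bigr\rfloor-1\ge3\;,\qquad K=\Bigl\lfloor\frac L{4000\,\alpha^2}\Bigr\rfloor\;.
\]
Let $b$ be the smallest positive multiple of $L(d-2)$ with $b\ge4LK$. Apart from the root, only the words starting with $0$ or $1$ will have non-zero weights and estimates. Given $\theta=\pm1$, we set $p=(1+\theta\alpha)/L$ in the subtree rooted at $0$ and $p=(1-\theta\alpha)/L$ in the subtree rooted at $1$. Every vertex $x$ of these subtrees with $|x|\le d-2$ independently marks a uniformly chosen set of exactly $pb$ of its children. Let $\Pi(x)=(1+L)^j$, where $j$ is the number of marked prefixes of $x$, including $x$ itself, and let $w=\hZ=\Pi$ on the leaves of the two subtrees.

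For the vertices of these subtrees with $1\le|x|\le d-1$, we then have
\[
Z(x)=\Pi(x)\,b^{d-|x|}(1+Lp)^{d-1-|x|}\;,\qquad1+Lp=2\Bigl(1\pm\frac1{d-2}\Bigr)\;,
\]
and we set
\[
\hZ(x)=3(1+L)\,\Pi(x^-)\,b^{d-|x|}\,2^{d-1-|x|}\;,\qquad\hZ(\rt)=\hZ(0)+\hZ(1)\;.
\]
Since $(1\pm1/(d-2))^j\in[1/4,3]$ for $0\le j\le d-2$, we have $Z\le\hZ\le12(1+L)Z$, so the pair is admissible. The weights of the two subtrees have ratio $((2+\alpha)/(2-\alpha))^{d-2}\ge e^2>7$, and $\theta$ decides which of them is heavier. The output therefore starts with $0$ with probability at least $5/8$ if $\theta=1$, and at most $3/8$ if $\theta=-1$.

The only new information that a local algorithm obtains by querying $x$ is whether $x$ is marked. Suppose that $x$ could be marked, that $s\le K$ of its siblings have already been queried, and that $t$ of these were marked. Then $x$ is marked with conditional probability $(pb-t)/(b-s)$. By our choice of $b$, the two values $a_+$ and $a_-$ of this probability, for $\theta=\pm1$, belong to $[1/(4L),2/3]$ and differ by at most $3\alpha/L$. The relative entropy of the corresponding Bernoulli laws is at most
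\[
\frac{(a_+-a_-)^2}{a_-(1-a_-)}\le\frac{108\,\alpha^2}L\;.
\]
By the chain rule and Pinsker's inequality, the two joint laws of the internal randomness and of the first $K$ answers are at distance at most $\sqrt{54/4000}<1/8$. Since the output laws are at distance at least $1/4$, the algorithm must make more than $K$ queries with probability at least $1/8$ when $\theta=1$. Hence $Q'\ge(K+1)/8\gtrsim\kappa n^2$.
\end{proof}

\begin{proposition}\label{prop:needle}
If $c_0$ is small enough and $2\le\kappa\le e^{c_0n}$, then $Q_2(n,\kappa,\eps)\gtrsim\kappa n^2/(\log\kappa)^2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:binary}, we may assume that $\kappa\ge32e^{10}$. Let $j\ge5$ be the largest integer with $e^{10}2^j\le\kappa$, and set $B=e^62^j$, $d=\lfloor n/2\rfloor$ and $\lambda=\log B/(2(d-j))$. For small $c_0$ we have $d-j\ge n/4$, so that $\lambda\le2n^{-1}\log\kappa\le2c_0$.

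At every vertex $v$ of depth $j$ we root an independent copy of the field \eqref{e:field}, with depth $d-j$, with $\sigma=1$, with a sign $\theta_v=\pm1$ of its own, and with $\phi(x)=-\lambda(|x|-j)$. Let $w=\hZ=e^Y$ on the leaves. For $x\succeq v$, the weight $Z(x)$ is then within a factor $e$ of $e^{\Lambda_x}B^{-\theta_v/2}$. It follows that $Z(x)e^{-Y_x}$ and $Z(v)$ both lie between $e^{-2}B^{-1/2}$ and $e^2B^{1/2}$. Since $e^4B\le\kappa$, we obtain an admissible pair for every choice of signs by setting
\[
\hZ(x)=e^{Y_x+2}\sqrt B\quad\text{for $j\le|x|<d$}\;,\qquad\hZ(x)=2^{j-|x|}e^2\sqrt B\quad\text{for $|x|<j$}\;.
\]

Suppose first that all signs equal $1$. By Markov's inequality, there is a vertex $v$ of depth $j$ whose subtree receives at most $2^{2-j}Q'$ queries on average and contains the output with probability at most $2^{2-j}\le1/8$. If we change $\theta_v$ alone to $-1$, this subtree outweighs all the others together by a factor of at least $e^{-4}B2^{-j}=e^2>7$. It then contains the output with probability at least $5/8$.

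We regard the other copies as internal randomness, and we force a query at $v$ at the start. This gives a local algorithm for the copy rooted at $v$, with $\Delta\ge1/2$. By Proposition~\ref{prop:tilt}, we have $1\lesssim\lambda^2(1+2^{2-j}Q')$. For small $c_0$, this implies $Q'\gtrsim2^j\lambda^{-2}\gtrsim\kappa n^2/(\log\kappa)^2$.
\end{proof}

\subsection{Consequences for particle filters}

We conclude by translating our results into the setting of \cite{VGB,RRR}. There, one can draw a child of any vertex from a reference kernel $p$, and one can evaluate the approximate value function $\hat V(x)=\hZ(x)/p(x)$ at one vertex at a time. Here $p(x)$ is the probability that the reference descent visits $x$. Besides \eqref{e:promise}, one assumes the coverage bound
\[
Z(y)\le C_{\rm act}\,p(y\,|\,x)\,Z(x)\qquad\text{for every child $y$ of $x$.}
\]
By a filter with $N$ particles, we mean an algorithm that goes once through the depths $1,\dots,n$, retains at most $N$ vertices at each depth, and evaluates $\hat V$ a bounded number of times per retained vertex.

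\begin{corollary}\label{cor:particles}
Fix $\kappa>1$, $C_{\rm act}\ge2$ and $\eps\in[0,1/4]$. As $n\to\infty$, the expected number of evaluations of $\hat V$ that is necessary and sufficient to sample from $\pi$ with error at most $\eps$ is of order $n^2$. If $\eps>0$, the number of particles that is necessary and sufficient for a filter is of order $n$.
\end{corollary}

\begin{proof}
On the binary tree with uniform $p$, every pair satisfies the coverage bound with constant $2$, and an evaluation of $\hat V(x)=2^{|x|}\hZ(x)$ takes at most one query. Both lower bounds therefore follow from Proposition~\ref{prop:binary}.

For the upper bounds, set $B=\lceil\kappa C_{\rm act}\rceil$, so that $\hat V(y)\le B\hat V(x)$ whenever $y$ is a child of $x$. We modify the exploration in the proof of Proposition~\ref{prop:coarse} by making exactly $B$ trials at $x$. Each trial draws $y\sim p(\cdot\,|\,x)$ and explores it with probability $\hat V(y)/(B\hat V(x))$. The expected numbers of visits are unchanged, and a trial makes $Z(x)/(B\hZ(x))\le1/B$ emissions on average. The same proof thus gives an exact sampler with $O(B\kappa n^2)$ evaluations on average.

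Finally, carry out $N$ of these explorations of the root side by side, one depth at a time. Return a uniformly chosen emission, or a fixed leaf if there is none. Within one exploration, each emission is followed on average by at most $n$ others. The number $X$ of its emissions thus satisfies $\E X(X-1)\le2n\E X$, and we also have $\E X\ge1/\kappa$. Since the intensity is proportional to $w$, the error of the output is at most
\[
\E\Bigl|\frac{X_1+\dots+X_N}{N\,\E X}-1\Bigr|\le\sqrt{\frac{(2n+1)\kappa}N}\;,
\]
which is at most $\eps/2$ for some $N$ of order $n$. The sum of $Z/\hZ$ over the particles of depth $t$ is a non-negative martingale in $t$, with mean at most $N$, and each of its terms is at least $1/\kappa$. By Doob's inequality, the population ever exceeds $2\kappa N/\eps$ with probability at most $\eps/2$. Giving up on that event yields a filter with $O(n)$ particles and error at most $\eps$.
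\end{proof}

\end{document}
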